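# How closely can a rotating gravastar imitate the ringdown of GW150914?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirenti and Rezzolla argued that the remnant of GW150914 was not a gravastar by comparing one eigenfrequency, extrapolated from rotating neutron stars, with that of a Kerr black hole. This leaves open whether overtones, the prompt response or a favourable excitation could imitate the black hole. We determine the best possible imitation. For any non-absorbing body with a Kerr exterior, we obtain an exact expression for the difference between its waveform and the fundamental Kerr ringdown, minimised over all excitations. No expansion in the spin is made, and the ratio of this residual to the ringdown signal-to-noise ratio is the same for every noise spectrum. For spin $0.68$ and a ringdown timed from just outside the light ring, the ratio tends to $0.22$ in the black-hole limit, for every interior free of fast instabilities. If the surface is described by a causal reflectivity, the ratio is at least $0.14$ for all compactnesses between $0.4$ and $0.5$. No such gravastar can reproduce the Kerr signal, although detecting the smallest allowed difference requires an event louder than GW150914.

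*Introduction.* A gravastar replaces the interior of a black hole with a de Sitter core surrounded by a shell of matter [1]. It has no horizon, and its compactness $\mu$ can be arbitrarily close to $1/2$. The quasi-normal modes (QNMs) of nonrotating models differ from those of a Schwarzschild black hole [2,3]. Chirenti and Rezzolla [4] added rotation by extrapolating first-order corrections computed for neutron stars. They concluded that gravastars with $0.40\le\mu\le0.48$ cannot account for the ringdown of GW150914, and expected the trend to continue at larger $\mu$. They noted that the extrapolation needed validation. They also left aside surfaces extremely close to the would-be horizon, for which the early signal resembles that of a black hole whatever the spectrum [5].

Later work has treated generic interiors without rotation [6] and to first order in the spin [7], as well as specific mirrors in the Kerr geometry [8]. Bounds on QNMs have been derived from the surface impedance [9], and many thin-shell gravastars have been found to be violently unstable [10]. Echo waveforms are available once a reflectivity and a source have been chosen [11–13]. With a constant reflectivity and a point-particle source, Prasad, Sarkar and Sarkar [14] find that GW250114 limits the reflectivity to $0.059$ for echo delays of 12–300 ms. The spectral results do not say how well a superposition of modes could do. The waveform results depend on the state in which the merger leaves the remnant, which is unknown for gravastars.

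Here we leave both the interior and its state arbitrary, treat the spin exactly, and compute the distance from the Kerr ringdown to the set of all signals the gravastar can emit. We borrow from Lax and Phillips [15] the idea that radiation leaving a conservative scatterer is orthogonal to the response to any wave sent in later. The filtering step is akin to the QNM filters of Ref. [16]. To our knowledge, the resulting distance, Eq. (7), and the bounds on it are new.

*Results.* We set $G=c=M=1$ and consider perturbations proportional to $e^{-i\omega t+2i\phi}$. For spin $a$, let
$$
r_\pm=1\pm\sqrt{1-a^2},\qquad b=r_+-r_-,\qquad \Delta=(r-r_+)(r-r_-),\qquad X=\frac{r-r_+}{b}.
$$
The fundamental $\ell=m=2$ Kerr frequency is $\omega_0$, with damping rate $\gamma=-\mathrm{Im}\,\omega_0$, and its complex conjugate is $z$. We make three assumptions about the star.

(i) The spacetime is Kerr outside $r_2=(1+\epsilon)r_+$. This is the usual assumption [8,12,14], and the multipoles of slowly rotating gravastars approach their Kerr values as $\epsilon\to0$ [17]. We define $\mu=1/[2(1+\epsilon)]$, which equals $M/r_2$ when $a=0$.

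(ii) The star does not absorb. Its linear dynamics is stationary and axisymmetric and conserves a Hermitian energy form, which need not be positive. A wave that excites no growing mode is eventually returned in full as gravitational radiation.

(iii) There are at most finitely many growing $m=2$ modes, with simple frequencies $\omega_j$. We write $\gamma_{\rm u}=\sum_j\mathrm{Im}\,\omega_j$.

The equation of state and shell thickness are arbitrary, and the star may mix multipoles and polarisations.

To keep track of causality we use the tortoise coordinate $x$ and a modification of it (cf. Ref. [18]),
$$
x=bX+\frac{2r_+}{b}\ln X-\frac{2r_-}{b}\ln(1+X),\qquad
\tilde x=x+\int_r^\infty\frac{a^2\,dr'}{r'^2+a^2+\sqrt{(r'^2+a^2)^2-a^2\Delta}} .
\tag{1}
$$
The gradients of $u=t-\tilde x$ and $v=t+\tilde x$ have squared norm $-a^2\cos^2\theta/(r^2+a^2\cos^2\theta)\le0$. Hence $u$ and $v$ never decrease along future-directed causal curves. At infinity they are the usual retarded and advanced times.

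Let $g(v)$ and $h(u)$ be the time derivatives of the incoming and outgoing wave amplitudes at infinity. At each time they are vectors in the Hilbert space of directions and polarisations. In a scattering process $h=Sg$ for the star, and $h=S_Kg$ for the black hole of the same mass and spin. By (ii), $S(\omega)$ is unitary for real $\omega$.

We remove the poles $\omega_j$ of $S$ with a Blaschke–Potapov product,
$$
\Theta=SB,\qquad B(\omega)=\prod_j\Big(1-\Pi_j+\frac{\omega-\omega_j}{\omega-\bar\omega_j}\,\Pi_j\Big),
$$
where the $\Pi_j$ are rank-one orthogonal projectors. The operator $B$ is causal and unitary, so $\Theta$ is unitary, and incoming waves of the form $Bq$ excite no growing mode. Since $|z-\omega_j|/|z-\bar\omega_j|\ge1-2\,\mathrm{Im}\,\omega_j/\gamma$, the singular values of $B(z)$ lie between $1-2\gamma_{\rm u}/\gamma$ and $1$.

A wave sent in at time $v$ cannot bring back information about the surface before $u=v-2\tilde x_2$, where $\tilde x_2=\tilde x(r_2)$. The operator $D=(S-S_K)B$ is therefore causal, with a delay of at least $-2\tilde x_2$. By the Paley–Wiener theorem, $D(\omega)e^{2i\omega\tilde x_2}$ is analytic in the upper half-plane and is bounded there by its supremum on the real axis. Thus
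$$
\|D(z)\|\le(1+\|S_K\|)\,e^{2\gamma\tilde x_2}.
\tag{2}
$$

The signal to be imitated is that of a black hole ringing in its fundamental mode. We time the ringdown from a sphere of radius $r_0\ge r_2$ with coordinates $(u_0,v_0)$, so that $v_0-u_0=2\tilde x_0$. The outgoing wave $h_K$ and the radiation $Y$ crossing the horizon are
$$
h_K=h_0e^{-i\omega_0u}\quad(u>u_0),\qquad Y=Y_0e^{-i\omega_0v}\quad(v>v_0),
\tag{3}
$$
where $h_0$ and $Y_0$ are the patterns of a QNM of definite parity. The earlier parts of $h_K$ and $Y$ are arbitrary, with finite energy.

Let $g_K$ be the incoming wave of this solution. We call a finite-energy signal $h$ of the star *admissible* if, after $v=v_0$, the star obeys its source-free linear equations and receives the same incoming wave $g_K$. Nothing is assumed about its earlier history. In a real merger no wave comes in at all. Keeping $g_K$ makes the idealisation (3), which drops overtones and tails, self-consistent, and $g_K$ will cancel from the result.

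We first constrain the admissible signals. Take any $q$ supported in $v>v_0$. The perturbation of the star with incoming wave $Bq$ vanishes before $v=v_0$ and leaves entirely as $\Theta q$. Conservation of its energy product with the perturbation that emits $h$ gives $\langle\Theta q,h\rangle=\langle Bq,g_K\rangle$. Since $q$ is arbitrary,
$$
\Theta^\dagger h=B^\dagger g_K\qquad(v>v_0).
\tag{4}
$$

We next evolve the black-hole solution backwards from its final data, which gives
$$
g_K=S_K^\dagger h_K+\mathcal T\,Y .
\tag{5}
$$
The first coefficient is $S_K^\dagger$ because the energy product of a solution with $Y=0$ and an ordinary scattering solution has no flux through either horizon. The operator $\mathcal T$ commutes with time translations. It is also advanced, meaning that $(\mathcal TY)(v)$ depends only on later values of $Y$. Mode stability [19] ensures that it has no poles in the lower half-plane.

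For $v>v_0$ we therefore have $\mathcal TY=\mathcal T(\omega_0)Y_0e^{-i\omega_0v}$. At fixed frequency, Eq. (5) is a linear relation among the asymptotic coefficients of a solution of the radial equation. We continue it analytically to $\omega_0$ and apply it to the QNM, which has no incoming part. This gives $\mathcal T(\omega_0)Y_0=-S_K(z)^\dagger h_0$.

The operators $B^\dagger$ and $D^\dagger$ act on exponentials in the same way. For $v>v_0$, $(D^\dagger h_K)(v)$ involves $h_K$ only at $u\ge v-2\tilde x_2>u_0$, so it equals $D(z)^\dagger h_0e^{-i\omega_0v}$. Inserting (5) in (4) and subtracting $\Theta^\dagger h_K=B^\dagger S_K^\dagger h_K+D^\dagger h_K$, we obtain
$$
\Theta^\dagger(h-h_K)=-\Theta(z)^\dagger h_0\,e^{-i\omega_0v}\qquad(v>v_0),
\tag{6}
$$
where $\Theta(z)^\dagger h_0=B(z)^\dagger S_K(z)^\dagger h_0+D(z)^\dagger h_0$. After a unitary filter, the residual always ends in the same damped sinusoid, however the star was excited.

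Equation (6) is also sufficient for admissibility. If $h$ satisfies it, then (4) holds, and we consider the superposition of real-frequency solutions with incoming wave $g=S^\dagger h$. When $B=1$, Eq. (4) says directly that $g=g_K$ for $v>v_0$. Otherwise $g-g_K=Bq$, with $q$ supported in $v<v_0$. For $v>v_0$ this is a sum of residues at the points $\bar\omega_j$, which are poles of $S^{-1}$. Each residue is the incoming wave of a decaying solution with no outgoing part, and can be subtracted without changing $h$.

We measure signals with $\|f\|^2=\int w(\omega)|\hat f(\omega)|^2d\omega/2\pi$. The weight $w=1$ gives the energy. For a noise spectrum $S_n$, the weight $w\propto1/(\omega^2S_n)$ gives the squared signal-to-noise ratio (SNR), averaged over orientations. The ringdown SNR $\rho$ is the infimum of $\|f\|$ over all $f$ that equal $h_K$ for $u>u_0$. This is the SNR obtained when earlier data are discarded [20].

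Since $\Theta(\omega)$ is unitary at each frequency, $\Theta^\dagger$ preserves every such norm. Moreover, the right-hand side of (6) differs from the ringdown (3) only in its vector amplitude and starting time. We arrive at our main result,
$$
\boxed{\ \inf_{h\ {\rm admissible}}\|h-h_K\|=\mathcal M\,\rho,\qquad
\mathcal M=e^{-2\gamma\tilde x_0}\,\frac{|\Theta(z)^\dagger h_0|}{|h_0|}\ }
\tag{7}
$$
The number $\mathcal M$ does not depend on the noise spectrum.

The interior enters $\mathcal M$ only through $B(z)$ and $D(z)$, both of which we have bounded. Define the black-hole quantities $s_K=|S_K(z)^\dagger h_0|/|h_0|$ and $\mathcal M_K=e^{-2\gamma\tilde x_0}s_K$. Then
$$
|\mathcal M-\mathcal M_K|\le\frac{2\gamma_{\rm u}}{\gamma}\,\mathcal M_K+(1+\|S_K\|)\,e^{-2\gamma(\tilde x_0-\tilde x_2)} .
\tag{8}
$$
The last term vanishes as $\epsilon\to0$.

To compute $s_K$, and to treat larger $\epsilon$, we use the spin $-2$ Teukolsky equation,
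$$
\Delta^2\Big(\frac{R'}{\Delta}\Big)'+\Big[\frac{K^2+4i(r-1)K}{\Delta}-8i\omega r-\lambda\Big]R=0,\qquad K=(r^2+a^2)\omega-2a .
\tag{9}
$$
With $k=\omega-a/r_+$, its solutions behave as
$$
R\sim Z_{\rm out}r^3e^{i\omega x}+Z_{\rm in}r^{-1}e^{-i\omega x}\quad(r\to\infty),\qquad
R\sim Z_H\Delta^2e^{-ikx}+Z_We^{ikx}\quad(r\to r_+).
$$
Up to constant phases, the flux formulae of Ref. [21] give the ratio of amplitudes at infinity, and the reflectivity referred to $x_2=x(r_2)$, as
$$
\frac gh=\frac{16\omega^4Z_{\rm in}}{C\,Z_{\rm out}},\qquad
\mathcal R=\frac{C\,e^{2ikx_2}}{b^4\alpha(\alpha-1)^2(\alpha-2)}\frac{Z_W}{Z_H}.
\tag{10}
$$
Here $\alpha=2-4ir_+k/b$, and the phase of $\mathcal R$ is chosen to match the Regge–Wheeler and Zerilli amplitudes at $a=0$. For even and odd parity, respectively, $C=Q\pm12i\omega$, where
$$
Q^2=[(\lambda+2)^2+4j](\lambda^2+36j)+96(2\lambda+3)(a^2\omega^2-a\omega)-144a^2\omega^2,\qquad j=a\omega(2-a\omega).
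$$

Let $R_0$ be the Kerr QNM, with $Z_{\rm out}=1$ and $Z_H=Z_0\neq0$. At $\omega_0$, reduction of order gives the solution with $Z_{\rm in}=1$ and $Z_{\rm out}=0$ as
$$
R_1=2i\omega_0R_0\int_r^{-i\infty}\frac{\Delta}{R_0^2}\,dr' .
$$
Near $r_+$ the integrand is $X^{-1-\alpha}$ times an analytic function. Let $I$ be the Hadamard finite part of the integral taken from $r_+$. It exists when $\alpha$ is not an integer, and in particular when $\mathrm{Re}\,k\ne0$. The solution $R_0+\zeta R_1$ then has
$$
Z_H=Z_0(1+2i\omega_0\zeta I),\qquad Z_W=\frac{2i\omega_0\zeta}{b\alpha Z_0}.
\tag{11}
$$
By Eq. (5), $s_K$ is $|g/h|$ for the solution with $Z_H=0$. With $J=b^5Z_0^2I$ and $N=8b^5|\omega_0^3Z_0^2|$, this gives
$$
s_K=\frac{N}{|CJ|}>0 .
\tag{12}
$$
Hence $\mathcal M_K>0$, and making the star more compact does not drive the residual to zero.

Equation (8) is useful only for small $\epsilon$. For less compact stars we add the description of the surface customary in echo studies [11,12].

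(iv) The surface reflects the harmonic under study into itself, with a reflectivity that is causal and does not amplify, so that $|\mathcal R|\le1$ in the upper half-plane.

Absence of absorption gives $|\mathcal R|=1$ on the real axis. Schwarz reflection then gives $\mathcal R(\omega)=1/\overline{\mathcal R(\bar\omega)}$, and hence $|\mathcal R|\ge1$ in the lower half-plane. Unitarity likewise gives $S(z)^\dagger=S(\omega_0)^{-1}$, which acts on $h_0$ as the ratio $g/h$ of the solution obeying the surface condition. Equations (10) and (11) turn that condition into
$$
\frac{b^5Z_0^2}{2i\omega_0\zeta}=-J+\frac{C\,e^{2ikx_2}}{\alpha^2(\alpha-1)^2(\alpha-2)\,\mathcal R(\omega_0)} .
$$
Using $g/h=16\omega_0^4\zeta/C$ and the triangle inequality, we find
$$
\mathcal M\ge\Big(1-\frac{2\gamma_{\rm u}}{\gamma}\Big)\frac{Ne^{-2\gamma\tilde x_0}}{|C|}
\left[|J|+\frac{|C|\,e^{2\gamma x_2}}{|\alpha^2(\alpha-1)^2(\alpha-2)\,\mathcal R(\omega_0)|}\right]^{-1}.
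\tag{13}
$$
By (iv) we may replace $|\mathcal R(\omega_0)|$ by $1$.

The constants can be evaluated by hand with a variant of Leaver's series [22]. Let $\beta=3-\alpha$, $\sigma=2i\omega b$, $\nu=\alpha-3+4i\omega$ and $y=X/(X+2)$, and write
$$
R_0=b^3e^{\sigma X/2}X^{1+\alpha/2}(1+X)^{(1+\nu)/2}(X+2)^\beta\,\frac{U(y)}{U(1)},\qquad U(0)=1 .
$$
Equation (9) becomes
$$
\mathcal LU\equiv\tfrac12(1+y)(1-y)^2\big[yU''+(\alpha+1)U'\big]+\tfrac12\,yLU'+EU=0,
\tag{14}
$$
where
$$
\begin{aligned}
L&=\nu(1-y)^2+(2+4i\omega)(1-y^2)+2\sigma(1+y),\\
E&=\tfrac12\beta(1-\alpha)+4i\omega r_+(\alpha-\tfrac32)-\lambda+\beta(\alpha-\tfrac32+4i\omega r_-)\,y+\tfrac12\beta(\beta-1)\,y^2 .
\end{aligned}
$$
In these variables $Z_0=2^\beta/[b\,U(1)]$, so that
$$
N=\left|\frac{\sigma^34^\beta}{U(1)^2}\right|,\qquad
J={\rm f.p.}\!\int_0^{-i\infty}X^{-1-\alpha}\,\Phi\,dX,\qquad
\Phi=\frac{e^{-\sigma X}}{(1+X)^{\nu}(1+X/2)^{2\beta}U^2}.
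\tag{15}
$$

We take $a=0.68$, the central value for both GW150914 and GW250114 [4,25], for which $\omega_0=0.523975-0.081513i$ [22]. The expansion $\lambda=4-\frac{20}{3}a\omega+\frac{50}{189}(a\omega)^2-0.059(a\omega)^3+\dots$ [23] gives $\lambda=1.6550+0.3603i$. Then
$$
\begin{aligned}
&\alpha=1.61463-0.62236i,\qquad \sigma=0.23907+1.53674i,\qquad \nu=-1.05932+1.47354i,\\
&Q=14.69+1.15i,\qquad |\alpha^2(\alpha-1)^2(\alpha-2)|=1.677,\\
&E=(0.05116-0.05573i)+(0.31864+0.03793i)\,y+(0.07328+0.55102i)\,y^2 .
\end{aligned}
$$
Thus $|C|=17.34$ for even parity and $14.64$ for odd parity. Solving (14) order by order gives
$$
U=1-(0.0466-0.0315i)y-(0.0666-0.0275i)y^2+(0.0047-0.0010i)y^3-(0.0031-0.0018i)y^4+\dots
$$
The next two coefficients are below $10^{-3}$ in modulus. It follows that $|U(1)|\simeq0.891$ and $N\simeq32.4$.

For $J$ we write $\Phi=e^{-\eta X}(1+d_2X^2+d_3X^3+\dots)$, with
$$
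\eta=4i\omega_0r_++U'(0)=0.518+3.664i,\qquad d_2=-0.173+0.894i,\qquad d_3=0.215-0.537i .
$$
Integrating term by term gives the asymptotic series
$$
\begin{aligned}
J&\simeq\Gamma(-\alpha)\eta^\alpha\Big[1+\frac{\alpha(\alpha-1)d_2}{\eta^2}+\frac{\alpha(\alpha-1)(2-\alpha)d_3}{\eta^3}\Big]\\
&=\Gamma(-\alpha)\eta^\alpha\big[1-(0.064+0.078i)+(0.010+0.008i)\big].
\end{aligned}
$$
The next term in the bracket has modulus $0.006$. With $|\Gamma(-\alpha)|=0.662$ and $|\eta^\alpha|=20.14$, we obtain $|J|\simeq12.7$. Equations (7), (8), (12) and (13) involve no truncation. The numbers below have a truncation error of about $1\%$, judged from the size of the omitted terms.

We choose $r_0=\frac54r_+=2.17$, just outside the prograde light ring at $r=2.05$. This sphere encloses every star with $\mu\ge0.4$. Equation (1) gives $\tilde x_0=-2.543+0.104=-2.439$, and so $e^{-2\gamma\tilde x_0}=1.488$. Therefore
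$$
\mathcal M_K\simeq0.22\quad\text{(even parity)},\qquad \mathcal M_K\simeq0.26\quad\text{(odd parity)}.
\tag{16}
$$
A nonprecessing binary radiates in the even sector, to which the remaining numbers refer.

At this spin the superradiant energy gain is below $1\%$ [8,21], so $1+\|S_K\|<2.01$. The cavity picture of Ref. [8] suggests $\gamma_{\rm u}\sim10^{-4}$ for the ergoregion instability. We quote results for $\gamma_{\rm u}\ll\gamma$, and Eqs. (8) and (13) supply the correction otherwise. Under (i)–(iii) alone, Eq. (8) becomes
$$
|\mathcal M-\mathcal M_K|\le3.3\,\epsilon^{0.385}\qquad(\epsilon\le10^{-2}).
\tag{17}
$$
Thus $\mathcal M>0.12$ for every interior with $\epsilon\le10^{-4}$. For a surface at a Planckian distance, the best imitation leaves a residual carrying about $5\%$ of the ringdown energy.

With (iv) added, we use Eq. (13), in which $e^{2\gamma x_2}=0.661$ at $\mu=0.40$ and $0.316$ at $\mu=0.48$. This gives
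$$
\mathcal M\ge0.14\quad(0.40\le\mu<0.5),\qquad \mathcal M\ge0.17\quad(0.48\le\mu<0.5).
\tag{18}
$$
Assumption (iv) uses amplitudes defined near the horizon and is least secure at the lowest compactness. The bound is not very sensitive to it: even $|\mathcal R(\omega_0)|=1/2$ gives $\mathcal M\ge0.10$ at $\mu=0.40$.

These results contain a spectral statement like that of Ref. [4]. A star with a QNM of frequency $\omega_0$ and pattern $h_0$ would have $S(\omega_0)^{-1}h_0=0$, and hence $\mathcal M=0$. No overtone can therefore coincide with the Kerr mode.

We can also estimate the size of the gap. At $\omega=\omega_0+\delta\omega$, Green's identity for (14) shows that the outgoing solution has
$$
\left|\frac{Z_W}{b^4Z_H}\right|=\left|\frac{\delta\omega}{\alpha}\int_0^{i\infty}\frac{X^\alpha}{(1+X)\Phi}\,\frac{(\partial_\omega\mathcal L)U}{U}\,dX\right|+O(\delta\omega^2).
$$
Along this ray the modulus of the first factor integrates to less than $0.14$. The second factor is dominated by $\partial_\omega E\simeq23.0+(2.6-4.1i)y-(2.9-4.2i)y^2$ and stays below $26$ in modulus. By Eq. (10), a QNM at $\omega$ would require $|\mathcal R|\lesssim38\,e^{2\gamma x_2}|\delta\omega|$, whereas (iv) requires $|\mathcal R|\ge1$. Hence $|\delta\omega|\gtrsim0.04$ for $\mu\ge0.4$. This figure is only a first-order estimate. For comparison, the $90\%$ intervals for the frequency and damping time of GW250114 correspond to $|\delta\omega|\le0.023$ [25].

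Finally, we consider what Eq. (7) implies for the observed events. The SNR of GW150914 from 3 ms after the merger is about $8.5$ [24]. That of GW250114 is about $40$ from the merger [25], or roughly $18$ from $10M$ later. For ultracompact gravastars, the smallest possible residuals then have SNRs of about $2$ and $4$, respectively. These values are indicative, because our norm averages over orientations and we have analysed no data. A residual SNR of $8$ is guaranteed once $\rho\gtrsim36$ in the ultracompact limit, and once $\rho\gtrsim57$ for all $\mu\ge0.4$ under (iv).

*Conclusions.* We have computed how closely a non-absorbing rotating body can imitate the ringdown of a Kerr black hole with the same mass and spin. Equation (7) accounts for all modes, the prompt response and the echoes together, for every excitation and without expanding in the spin. For the spin of GW150914, the best imitation misses by $22\%$ of the ringdown SNR in the ultracompact limit, whatever the interior. With a causal reflectivity it misses by at least $14\%$ over the whole range considered in Ref. [4] and up to the black-hole limit. The conclusion that a gravastar cannot emit the Kerr signal thus no longer rests on an extrapolation from neutron stars, and it covers the objects of Ref. [5]. Because the bound is sharp, it also shows that the fundamental ringdown of GW150914 is too weak to exclude such objects unless something is assumed about their excitation.

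Two limitations remain. First, we have assumed a Kerr exterior, no absorption and no fast instability, and we have not varied the mass and spin. For $\epsilon\gtrsim10^{-3}$ the lower bound also needs assumption (iv), which we have not derived from a rotating interior solution.

Second, Eq. (7) refers to the complete signal, and some interiors hold radiation for longer than any observation [26]. The same identity says what is left in a finite window. Pairing (6) with the normalised pulse $q\propto\Theta(z)^\dagger h_0e^{-i\omega_0v}$, supported in $v>v_0$, gives in the energy norm
$$
\|h-h_K\|_{u<T}\ge\mathcal M\rho-\xi\,\|h-h_K\|_{u>T},
$$
where $\xi^2$ is the fraction of the energy of $\Theta q$ that arrives after time $T$. A star that returns this pulse promptly can hide its residual during the observation only by radiating a much larger one afterwards.
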